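\documentclass[conference,10pt]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\eq}{\approx}
\newcommand{\deq}{\not\approx}
\newcommand{\eqdef}{\triangleq}
\newcommand{\consts}{\mathcal{C}}
\newcommand{\funs}{\mathcal{F}}
\newcommand{\TS}{\mathcal{S}}
\newcommand{\pv}[1]{\mathtt{#1}}
\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\tuple}[1]{\langle #1\rangle}

\title{A Short Proof of the Logical Characterization of Coherent Uninterpreted Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coherent uninterpreted programs are infinite state programs with a decidable reachability problem. Govind, Shoham, and Gurfinkel proved that each of them is bisimilar to a computable finite system, and that its reachable configurations are characterized by an inductive invariant with terms of depth at most~1. We give a short, self-contained proof of this theorem. We show directly that ordinary predicate abstraction over the atoms of depth at most~1 is exact, by gluing together the models that witness the steps of an abstract run. The proof treats all arities alike and needs no proof system, covers, or normal forms. The invariant it yields is the strongest inductive one of its depth.
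\end{abstract}

\section{Introduction}
\label{sec:intro}

An uninterpreted program (UP) applies unknown functions to its variables and tests the results for equality. Whether one path of a UP is feasible is a decidable question in the theory of Equality with Uninterpreted Functions (EUF). Whether some feasible path reaches a given location is undecidable. Mathur, Madhusudan, and Viswanathan~\cite{MMV19} therefore introduced \emph{coherent} UPs (CUPs). Roughly, a CUP never recomputes a value that it has discarded, and never assumes an equality on which a discarded value depends. They proposed an automaton that decides reachability for this class.

Govind, Shoham, and Gurfinkel~\cite{GSG21} found that this automaton fails for non-unary functions, and recovered decidability through a stronger theorem. Every CUP is bisimilar to a computable finite system, and has an inductive invariant of term depth at most~1 that characterizes its reachable configurations. Their proof truncates the congruence graph of the path condition, and uses nine lemmas about EUF to show that truncation commutes with execution. The truncated graph still mentions discarded values. These are eliminated with covers~\cite{GM08,GGK22} to obtain the invariant, and are given canonical names to obtain a computable system.

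We prove the theorem without keeping any record of discarded values. Our finite system is the standard predicate abstraction~\cite{GS97} over all atoms of depth at most~1. For any UP, it is finite and computable, and it gives an inductive invariant. What needs proof is that, for a CUP, it has no spurious runs.

An abstract run is witnessed by a chain of models, one for each step. These models can be made to agree on every constant, although they may disagree on the functions. Coherence makes the disagreement harmless: if two function applications ever become congruent, then the arguments and the result of the first were still in memory when the second was computed. The model of that step sees both applications, so it already gives them the same value. Formally, this takes one lemma about coherence (Lemma~\ref{lm:dead}) and one induction (Theorem~\ref{thm:exact}).

Sections~\ref{sec:background}--\ref{sec:abs} contain definitions and standard facts, with proofs. Section~\ref{sec:bisim} contains the new argument. Section~\ref{sec:char} derives the characterization and discusses earlier work, and Section~\ref{sec:conclusion} concludes.

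\section{Background}
\label{sec:background}

Fix a countably infinite set $\consts$ of constants and a finite set $\funs$ of function symbols of positive arity. Formulas are quantifier free, with $\eq$ and $\deq$ as the only predicates. A formula is \emph{over} $V\subseteq\consts$ if all its constants are in $V$. It is \emph{shallow} if its terms have depth at most~1, that is, each is a constant or a function applied to constants. A literal is \emph{flat} if it is $a\eq b$, $a\deq b$, or $a\eq f(\vec u)$, for constants $a,b,\vec u$. A finite set of literals stands for its conjunction.

We take all structures to have domain $\mathbb{N}$. This does not affect satisfiability or entailment, because a model can be cut down to the substructure generated by the constants and then padded.

Let $\Gamma$ be a finite set of flat literals. A \emph{congruence} for $\Gamma$ is an equivalence relation $\equiv$ on $\consts$ such that
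\begin{itemize}
\item[(C1)] $a\equiv b$ whenever $a\eq b$ is in $\Gamma$, and
\item[(C2)] $a\equiv b$ whenever $a\eq f(\vec u)$ and $b\eq f(\vec v)$ are in $\Gamma$ and $\vec u\equiv\vec v$ componentwise.
\end{itemize}
The least congruence is the \emph{closure} of $\Gamma$. It grows with $\Gamma$, and each constant that does not occur in $\Gamma$ is alone in its class. The following fact is classical~\cite{NO80}.

\begin{lemma}\label{lm:cc}
Let $\sim$ be the closure of $\Gamma$. Then $\Gamma$ is satisfiable iff it contains no $a\deq b$ with $a\sim b$. If it is satisfiable, then
\begin{enumerate}
\item[(1)] $\Gamma\models a\eq b$ iff $a\sim b$, and
\item[(2)] $\Gamma\models a\eq f(\vec u)$ iff $\Gamma$ contains some $b\eq f(\vec v)$ with $a\sim b$ and $\vec u\sim\vec v$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a model of $\Gamma$, having the same value is a congruence, so $\sim$-equivalent constants have the same value. For the converse directions, take the $\sim$-classes and one more element $*$ as a (countably infinite) domain. Let $a$ denote its class $[a]$, put $f([\vec v])=[b]$ for each $b\eq f(\vec v)$ in $\Gamma$, and let all other function values be $*$. This structure is well defined by (C2). It satisfies exactly the flat equalities described on the right of (1) and (2), which include those of $\Gamma$.
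\end{proof}

\section{Uninterpreted Programs}
\label{sec:up}

We use the programs, semantics, and notion of coherence of~\cite{GSG21}. Over a finite set $\pv V$ of variables, UPs are generated by
\begin{align*}
s ::={}& \kw{skip}\mid \pv x:=e\mid \kw{assume}(c)\mid s;s\mid{}\\
&\kw{if}\,(c)\,\kw{then}\;s\;\kw{else}\;s\mid \kw{while}\,(c)\;s\\
e ::={}& \pv y\mid f(\vec{\pv y})
\qquad\qquad c ::= \pv x=\pv y\mid \pv x\neq\pv y .
\end{align*}
A \emph{state} is an injective map $q:\pv V\to\consts$, and $\consts(q)$ is its image. Applying $q$ to the variables of $e$ or $c$ gives a term $q(e)$ or a literal $q(c)$. We fix an initial state $q_0$ and put $\consts_0\eqdef\consts(q_0)$. For $\psi$ over $\consts_0$, the formula $\psi[q]$ results from replacing each $q_0(\pv v)$ by $q(\pv v)$.

The \emph{moves} $(s,q)\xrightarrow{\ell}(s',q')$ are defined as follows. First,
\begin{align*}
(\kw{assume}(c),q)&\xrightarrow{\;q(c)\;}(\kw{skip},q),\\
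(\pv x:=e,q)&\xrightarrow{\;x'\eq q(e)\;}(\kw{skip},q[\pv x\mapsto x']),
\end{align*}
where $x'$ is a fresh constant. Second, with label $\top$ and no change of state,
\begin{itemize}
\item $\kw{skip};s$ moves to $s$;
\item $\kw{if}\,(c)\,\kw{then}\;s_1\;\kw{else}\;s_2$ moves to $\kw{assume}(c);s_1$ and to $\kw{assume}(\neg c);s_2$;
\item $w=\kw{while}\,(c)\;s$ moves to $\kw{if}\,(c)\,\kw{then}\,(s;w)\,\kw{else}\;\kw{skip}$.
\end{itemize}
Finally, each move $(s_1,q)\xrightarrow{\ell}(s_1',q')$ gives a move $(s_1;s_2,q)\xrightarrow{\ell}(s_1';s_2,q')$. Thus a label is either $\top$ or a flat literal over $\consts(q)\cup\consts(q')$. The finitely many statements to which moves can lead from a program $P$ are its \emph{locations}.

A \emph{configuration} $\tuple{s,q,pc}$ consists of a location, a state, and a formula called the \emph{path condition}. The transition system $\TS_P$ starts in $\tuple{P,q_0,\top}$ and has a transition
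\[
\tuple{s,q,pc}\to\tuple{s',q',pc\land\ell}
\]
for each move $(s,q)\xrightarrow{\ell}(s',q')$ such that $pc\land\ell$ is satisfiable. Here, a constant is fresh if it occurs in none of $\consts_0$, $\consts(q)$, and $pc$. A term $t$ is \emph{stored} in $\tuple{s,q,pc}$ if $pc\models t\eq v$ for some $v\in\consts(q)$.

\begin{definition}[Coherence~\cite{MMV19,GSG21}]\label{def:cup}
$P$ is a CUP if the following hold in each reachable configuration $\tuple{s,q,pc}$.
\begin{itemize}
\item \emph{Memoizing.} If the next statement to execute is $\pv x:=f(\vec{\pv y})$, then every term of $pc$ that $pc$ proves equal to $f(q(\vec{\pv y}))$ is stored.
\item \emph{Early assume.} If it is $\kw{assume}(\pv x=\pv y)$, then every term of $pc$ that $pc$ proves equal to a term containing $q(\pv x)$ or $q(\pv y)$ is stored.
\end{itemize}
\end{definition}

\begin{definition}[Inductive Assertion Map]\label{def:inv}
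A map $\eta$ from the locations of $P$ to formulas over $\consts_0$ is an \emph{inductive assertion map} if $\eta(P)$ is equivalent to $\top$, and $pc'\models\eta(s')[q']$ whenever $\tuple{s,q_0,\eta(s)}\to\tuple{s',q',pc'}$.
\end{definition}

\section{Abstraction for UP}
\label{sec:abs}

This section recalls predicate abstraction~\cite{GS97}, with the shallow equalities as predicates. Coherence plays no role in it.

For a finite $V\subseteq\consts$, a \emph{$V$-type} is a conjunction that contains, for each shallow equality over $V$, either that equality or its negation. Let $\alpha_V(\varphi)$ be the disjunction of the $V$-types consistent with $\varphi$. In other words,
\begin{equation}\label{eq:alpha}
\parbox{0.82\columnwidth}{$M\models\alpha_V(\varphi)$ iff some model of $\varphi$ agrees with $M$ on all shallow formulas over $V$.}
\end{equation}
Hence $\alpha_V(\varphi)$ is the strongest shallow consequence of $\varphi$ over $V$, and it is satisfiable iff $\varphi$ is.

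\begin{definition}[Shallow Abstraction]\label{def:abs}
The system $\TS_P^\sharp$ consists of the configurations reachable from $\tuple{P,q_0,\top}$ by the transitions
\[
\tuple{s,q,\theta}\to^\sharp\tuple{s',q',\alpha_{\consts(q')}(\theta\land\ell)},
\]
where $\tuple{s,q,\theta}\to\tuple{s',q',\theta\land\ell}$. We identify $\tuple{s,q,\psi[q]}$ with $\tuple{s,q_0,\psi}$.
\end{definition}

Moves and $\alpha$ commute with injective renaming of constants. The identification therefore respects transitions, and it makes the choice of fresh constants irrelevant. Put
\[
\Theta(s)\eqdef\{\theta\mid\tuple{s,q_0,\theta}\text{ is in }\TS_P^\sharp\},
\qquad
\eta_P(s)\eqdef\bigvee\Theta(s).
\]
The next theorem is the usual property of a best abstraction~\cite{CC79}.

\begin{theorem}\label{thm:up}
For every UP $P$, the system $\TS_P^\sharp$ is finite and computable, and $\eta_P$ is the strongest inductive assertion map that ranges over shallow formulas.
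\end{theorem}
\begin{proof}
There are finitely many locations and $\consts_0$-types, and satisfiability in EUF is decidable~\cite{NO80}. So a graph search constructs $\TS_P^\sharp$.

We have $\top\in\Theta(P)$. Let $\theta\in\Theta(s)$ and $(s,q_0)\xrightarrow{\ell}(s',q')$. If $\theta\land\ell$ is satisfiable, then its consequence $\alpha_{\consts(q')}(\theta\land\ell)$ is $\theta'[q']$ for some $\theta'\in\Theta(s')$. Hence $\eta_P$ is inductive.

Let $\eta$ be any shallow inductive assertion map, and suppose that, in the step just considered, $\theta\models\eta(s)$. Then $\eta(s')[q']$ is a shallow consequence of $\theta\land\ell$ over $\consts(q')$, so $\theta'\models\eta(s')$. Induction along $\to^\sharp$ gives $\eta_P(s)\models\eta(s)$ for all $s$.
\end{proof}

Recall that a \emph{bisimulation} between two systems is a relation on their configurations that relates the initial ones, such that in each related pair, every transition of either member is matched by a transition of the other, with related targets.

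\section{Bisimulation of CUP}
\label{sec:bisim}

To compare $\TS_P$ and $\TS_P^\sharp$, we execute the same moves in both. Consider a sequence
\[
(P,q_0)\xrightarrow{\ell_1}(s_1,q_1)\xrightarrow{\ell_2}\cdots\xrightarrow{\ell_n}(s_n,q_n)
\]
in which each assignment introduces a constant not used before. Let $V_i\eqdef\consts(q_i)$, let $pc_0\eqdef\top$ and $\theta_0\eqdef\top$, and let
\[
pc_i\eqdef pc_{i-1}\land\ell_i,
\qquad
\theta_i\eqdef\alpha_{V_i}(\theta_{i-1}\land\ell_i).
\]
Write $\sim_i$ for the closure of $pc_i$. The sequence is a \emph{run} if $pc_i$ is satisfiable for all $i<n$. The last move of a run may be infeasible.

\begin{theorem}\label{thm:exact}
For every run of a CUP, $pc_n$ is satisfiable iff $\theta_n$ is. Moreover, $pc_n\models\theta_n$, and the two formulas entail the same flat equalities over $V_n$.
\end{theorem}

Coherence enters the proof only through the next lemma. A constant of $pc_i$, and likewise its $\sim_i$-class, is \emph{dead at time $i$} if that class contains no element of $V_i$. The lemma says that dead classes never change.

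\begin{lemma}\label{lm:dead}
In a run of a CUP, a class that is dead at time $i$ is also a class of $\sim_j$, and is dead at time $j$, for $i\le j\le n$.
\end{lemma}
\begin{proof}
It suffices to treat $j=i+1$. Let $D$ be dead at time $i$. The configuration at time $i$ is reachable, and by Lemma~\ref{lm:cc} no element of $D$ is stored in it. If $\ell_{i+1}$ is $\top$ or a disequality, neither the closure nor the state changes.

Otherwise, we find a union $X$ of $\sim_i$-classes, disjoint from $D$, such that merging $X$ into one class turns $\sim_i$ into a congruence $\equiv$ for $pc_{i+1}$. Then ${\sim_i}\subseteq{\sim_{i+1}}\subseteq{\equiv}$, so $D$ is a class of $\sim_{i+1}$. It is still dead, since any element of $V_{i+1}\setminus V_i$ is fresh.
\begin{itemize}
\item Case of an assignment, with label $x'\eq t$. Let $X=\{x'\}\cup\{a\mid pc_i\models a\eq t\}$. It avoids $D$, because either $t\in V_i$ or memoizing applies. Merging $X$ only adds $x'$ to at most one class, and $x'$ is not an argument of any function in $pc_{i+1}$. So the only new instances of (C1) and (C2) are those that involve $\ell_{i+1}$, and these relate $x'$ to a member of $X$.
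\item Case of an assume, with label $x\eq y$. Let $X$ be the set of constants that $pc_i$ proves equal to a term containing $x$ or $y$. It avoids $D$ by early assume, and (C1) holds since $x,y\in X$. For (C2), take $a\eq f(\vec u)$ and $b\eq f(\vec v)$ in $pc_i$ with $\vec u\equiv\vec v$. Either $\vec u\sim_i\vec v$, and then $a\sim_i b$; or $u_k,v_k\in X$ for some $k$, and then $a,b\in X$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Since $\alpha$ only weakens formulas, $pc_n\models\theta_n$. It remains to take an arbitrary model $M_{n+1}$ of $\theta_n$, and to show that $pc_n$ is satisfiable and that $M_{n+1}$ satisfies each flat equality over $V_n$ entailed by $pc_n$.

\emph{A chain of models.} Applying~\eqref{eq:alpha} for $i=n,\dots,1$, choose structures $M_i$ such that
\begin{equation}\label{eq:chain}
\parbox{0.82\columnwidth}{$M_i\models\theta_{i-1}\land\ell_i$, and $M_i$ agrees with $M_{i+1}$ on all shallow formulas over $V_i$.}
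\end{equation}
In particular, they agree on which elements of $V_i$ are equal. By permuting the domain of $M_i$ when we choose it, we make it give the elements of $V_i$ the same values as $M_{i+1}$ does. The conditions on $M_i$ mention only constants in $V_{i-1}\cup V_i$ (in $V_n$, for $i=n+1$), and a constant that leaves the state never returns. So each constant has one value in all the structures whose conditions mention it, and we may reinterpret it freely in the others. We may thus assume that \emph{each constant $a$ has the same value $\hat a$ in all of $M_1,\dots,M_{n+1}$}.

\emph{The induction.} We prove, for $m=0,\dots,n$:
\begin{itemize}
\item[] $(A_m)$ If $a\sim_m b$, then $\hat a=\hat b$.
\item[] $(B_m)$ $M_{m+1}$ satisfies each literal of $pc_m$ that has no constant dead at time $m$.
\end{itemize}
Both are trivial for $m=0$. Let $m>0$, and assume both for all smaller indices.

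For $(A_m)$, it suffices to show that the equivalence relation ``$a\sim_m b$ and $\hat a=\hat b$'' is a congruence for $pc_m$. Condition (C1) holds because $M_i\models\ell_i$ for each $i$. For (C2), let
\[
\ell_i=(a\eq f(\vec u)),\qquad \ell_j=(b\eq f(\vec v)),\qquad i<j\le m,
\]
where $\vec u$ and $\vec v$ are $\sim_m$-equivalent and have the same values. Then $a\sim_m b$, so every constant of $\ell_i$ is $\sim_m$-equivalent to a constant of $\ell_j$. A class dead at time $j-1$ contains no constant of $\ell_j$, as these are in $V_{j-1}$ or fresh, and by Lemma~\ref{lm:dead} it is a class of $\sim_m$. Hence it contains no constant of $\ell_i$ either. Now $(B_{j-1})$ gives $M_j\models\ell_i$. Since also $M_j\models\ell_j$, we get $\hat a=\hat b$.

For $(B_m)$, let $\ell$ be such a literal. Then $M_m\models\ell$: either $\ell=\ell_m$, or, by Lemma~\ref{lm:dead}, $(B_{m-1})$ applies to $\ell$. Replace each constant of $\ell$ by a $\sim_m$-equivalent element of $V_m$. By $(A_m)$, this changes the truth value of $\ell$ in neither $M_m$ nor $M_{m+1}$. By~\eqref{eq:chain}, these two structures agree on the resulting literal. So $M_{m+1}\models\ell$.

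\emph{Conclusion.} If $\ell_i$ is $a\deq b$, then $\hat a\neq\hat b$ because $M_i\models\ell_i$, and so $a\not\sim_n b$ by $(A_n)$. By Lemma~\ref{lm:cc}, $pc_n$ is satisfiable. Now let $a,b,\vec u$ be in $V_n$. If $pc_n\models a\eq b$, then $a\sim_n b$, so $\hat a=\hat b$. If $pc_n\models a\eq f(\vec u)$, then $pc_n$ contains this literal up to $\sim_n$-equivalent constants, none of which is dead. So it holds in $M_{n+1}$ by $(B_n)$ and $(A_n)$.
\end{proof}

\begin{corollary}\label{cor:bisim}
Let $P$ be a CUP. Let $\rho$ relate $\tuple{s_n,q_n,pc_n}$ to $\tuple{s_n,q_n,\theta_n}$ for each run with $pc_n$ satisfiable. Then $\rho$ is a bisimulation between $\TS_P$ and $\TS_P^\sharp$.
\end{corollary}
\begin{proof}
The empty run relates the initial configurations. The two members of a pair have the same moves, and each move extends the run. By Theorem~\ref{thm:exact}, $pc_n\land\ell_{n+1}$ is satisfiable iff $\theta_n\land\ell_{n+1}$ is. So the move gives a transition in both systems or in neither, and in the first case the extended run relates the targets.
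\end{proof}

\begin{example}
The following CUP is a shortened form of the counterexample of~\cite[Fig.~4]{GSG21} to the automaton of~\cite{MMV19}:
\begin{gather*}
\pv x:=f(\pv a,\pv t);\quad \pv y:=f(\pv b,\pv t);\quad \pv t:=\pv a;\\
\kw{assume}(\pv a=\pv b);\quad \kw{assume}(\pv x\neq\pv y).
\end{gather*}
The two applications of $f$ become congruent at the first assume, when their common argument is already dead. In a chain of models, however, that assume forces $\pv a$ and $\pv b$ to have the same value from the start. The model of the second assignment satisfies both equations for $f$, so $\pv x$ and $\pv y$ have the same value, and the last assume is blocked in $\TS_P^\sharp$.
\end{example}

\section{Logical Characterization of CUP}
\label{sec:char}

We now obtain Theorems~5 and~6 of~\cite{GSG21}. There, the map that \emph{characterizes} the reachable configurations is the disjunction, at each location, of the reachable path conditions of a bisimilar abstraction. Item~(2) below spells this out.

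\begin{theorem}[Logical Characterization of CUP]\label{thm:char}
Every CUP $P$ is bisimilar to the finite, computable system $\TS_P^\sharp$. The map $\eta_P(s)=\bigvee\Theta(s)$ has the following properties.
\begin{enumerate}
\item[(1)] It is an inductive assertion map over formulas of depth at most~1, and it entails every other such map.
\item[(2)] Each reachable configuration $\tuple{s,q,pc}$ is related by the bisimulation to $\tuple{s,q_0,\theta}$ for some $\theta\in\Theta(s)$, and each $\theta\in\Theta(s)$ arises in this way. In each related pair, $pc\models\theta[q]$, and the two formulas entail the same flat equalities over $\consts(q)$.
\end{enumerate}
In particular, $\eta_P(s)=\bot$ iff $s$ is unreachable.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:up} gives finiteness, computability, and~(1). Corollary~\ref{cor:bisim} gives the bisimulation $\rho$. Like any bisimulation, $\rho$ relates each reachable configuration of either system to a reachable configuration of the other. It preserves locations, and Theorem~\ref{thm:exact} gives the rest of~(2).
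\end{proof}

By~(1), $\eta_P$ is at least as strong as the map of~\cite{GSG21}. If one wants invariants without atoms of the form $f(\vec u)\eq g(\vec v)$, one can read ``shallow formula'' as ``Boolean combination of flat literals'' throughout. The proofs are unchanged.

The word ``characterizes'' cannot be strengthened to mean that every consequence of the path condition is kept. The CUP $\pv y:=f(\pv x);\,\pv y:=f(\pv y)$ ends in exactly the states where $y\eq f(f(x))$. No shallow formula over $\{x,y\}$ expresses this: if $x,y,f(x),f(y)$ have the values $0,1,2,3$, then its truth does not depend on $f(2)$.

\begin{corollary}\label{cor:dec}
Reachability is decidable for CUPs, and so is CTL$^*$ model checking with locations and entailed flat equalities as propositions. For every fixed bound on the arity, reachability for CUPs is in PSPACE.
\end{corollary}
\begin{proof}
The bisimulation preserves these propositions, so both problems can be solved on $\TS_P^\sharp$. By the definition of $\alpha$, a sequence of moves is feasible in $\TS_P^\sharp$ iff there are $V_i$-types $\tau_i$ such that each $\tau_{i-1}\land\ell_i\land\tau_i$ is satisfiable. For bounded arity, types over the symbols of $P$ have polynomial size, as do locations. Guess the moves and types one at a time, renaming to $\consts_0$ after each step, and use $\mathrm{NPSPACE}=\mathrm{PSPACE}$~\cite{Sav70}.
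\end{proof}

The PSPACE bound was stated in~\cite{MMV19}, and is derived in~\cite{GSG21} for unary functions.

\subsection{Relationship to \cite{MMV19} and \cite{GSG21}}

The insight that coherence confines new equalities to values in memory comes from~\cite{MMV19}. In~\cite{GSG21} it appears in the lemmas on superterms and purifiers. Lemma~\ref{lm:dead} is our form of it. We prove it by exhibiting a congruence instead of analyzing derivations; collapsing an upward closed set to a point is the device of the Rees quotient~\cite{Rees40}. Predicate abstraction is proposed as an algorithm in~\cite{GSG21}, where its completeness is a consequence of the characterization. We prove completeness first and deduce the characterization.

Both papers design an explicit summary of the past, and must then show that each statement updates it exactly. For non-unary functions, the summary of~\cite{GSG21} includes dead arguments, which is why covers and normalization are needed. Our proof never determines what $\theta_i$ is. It justifies each congruence at the step where the later application was computed, when none of the constants involved is dead. Although we do not need the summary of~\cite{GSG21}, the appendix shows that its key property also follows from Lemma~\ref{lm:dead}.

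\subsection{Other Related Work}

Gluing the local views along a run is the idea of the amalgamation method of Boja\'nczyk, Segoufin, and Toru\'nczyk~\cite{BST13} for register systems that query a database. Relational views can be glued freely. Shallow views of functions cannot, since distant steps may assign different results to the same arguments. Theorem~\ref{thm:exact} shows that, in a coherent run, no such conflict involves two congruent applications. Mathur, Mestel, and Viswanathan~\cite{MMV25} extend the automata-based approach of~\cite{MMV19} to a decidability result for regular sets of coherent formulas. We know of no earlier proof of the characterization other than that of~\cite{GSG21}.

\section{Conclusion}
\label{sec:conclusion}

The logical characterization of CUPs rests on two facts. Dead congruence classes never change, and for this reason the models along an abstract run fit together well enough to show that the run is feasible. Everything else is true of predicate abstraction for any program.

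Since coherence is used only in Lemma~\ref{lm:dead}, Theorem~\ref{thm:char} holds for every UP whose runs satisfy the conclusion of that lemma. This class is strictly larger: it contains $\pv t:=f(\pv x);\,\pv t:=\pv x;\,\kw{assume}(\pv x=\pv y)$, which violates early assume. We have not treated recursive programs, for which the chain of models would have to become a tree.

\begin{thebibliography}{99}

\bibitem{BST13}
M.~Boja\'nczyk, L.~Segoufin, and S.~Toru\'nczyk, ``Verification of database-driven systems via amalgamation,'' in \emph{PODS}, 2013.

\bibitem{CC79}
P.~Cousot and R.~Cousot, ``Systematic design of program analysis frameworks,'' in \emph{POPL}, 1979.

\bibitem{GGK22}
S.~Ghilardi, A.~Gianola, and D.~Kapur, ``Uniform interpolants in EUF: Algorithms using DAG-representations,'' \emph{Log. Methods Comput. Sci.}, vol.~18, no.~2, 2022.

\bibitem{GSG21}
H.~Govind V~K, S.~Shoham, and A.~Gurfinkel, ``Logical characterization of coherent uninterpreted programs,'' in \emph{FMCAD}, 2021, pp.~77--85. Numbering follows arXiv:2107.12902.

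\bibitem{GS97}
S.~Graf and H.~Sa\"{\i}di, ``Construction of abstract state graphs with PVS,'' in \emph{CAV}, 1997.

\bibitem{GM08}
S.~Gulwani and M.~Musuvathi, ``Cover algorithms and their combination,'' in \emph{ESOP}, 2008.

\bibitem{MMV19}
U.~Mathur, P.~Madhusudan, and M.~Viswanathan, ``Decidable verification of uninterpreted programs,'' \emph{Proc. ACM Program. Lang.}, vol.~3, no.~POPL, art.~46, 2019.

\bibitem{MMV25}
U.~Mathur, D.~Mestel, and M.~Viswanathan, ``The decision problem for regular first order theories,'' \emph{Proc. ACM Program. Lang.}, vol.~9, no.~POPL, art.~34, 2025.

\bibitem{NO80}
G.~Nelson and D.~C. Oppen, ``Fast decision procedures based on congruence closure,'' \emph{J. ACM}, vol.~27, no.~2, 1980.

\bibitem{Rees40}
D.~Rees, ``On semi-groups,'' \emph{Proc. Cambridge Philos. Soc.}, vol.~36, 1940.

\bibitem{Sav70}
W.~J. Savitch, ``Relationships between nondeterministic and deterministic tape complexities,'' \emph{J. Comput. Syst. Sci.}, vol.~4, no.~2, 1970.

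\end{thebibliography}

\appendices
\section{The Base Abstraction}

Here we reprove the key technical step of~\cite{GSG21}, its Theorem~4. Nothing above depends on this appendix.

Let $\Gamma$ be a satisfiable set of flat literals and $q$ a state. The \emph{congruence graph} has the classes of the closure of $\Gamma$ as nodes, each labeled by the elements of $\consts(q)$ in it. Its edges are the disequalities and function literals of $\Gamma$, with constants replaced by their classes. A node on an edge is dead exactly when it has no label. The \emph{base abstraction} $\beta_q(\Gamma)$ drops the disequalities with a dead side, the function edges with a dead result, and the function edges whose arguments are all dead. The remaining edges are written as literals, naming each labeled node by one of its labels and each dead node by a constant of its own. All equalities between labels of the same node are added. Results that differ only in the choice of names are identified.

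\begin{proposition}
Let $\tuple{s,q,pc}$ be a reachable configuration of a CUP, let $(s,q)\xrightarrow{\ell}(s',q')$ be a move, and let $\beta=\beta_q(pc)$. Then $pc\land\ell$ is satisfiable iff $\beta\land\ell$ is, and in that case $\beta_{q'}(pc\land\ell)=\beta_{q'}(\beta\land\ell)$.
\end{proposition}
\begin{proof}
Name each dead node by one of its members, and let $\delta$ be the dropped edges, written as literals. Then $pc$ is equivalent to $\beta\land\delta$ together with equalities that tie each remaining constant to the name of its class. Those constants occur nowhere else, and not in $\ell$, so we may disregard them and take $pc=\beta\land\delta$.

Let $\sim$, $\sim'$, and $\sim''$ be the closures of $pc$, $\beta\land\ell$, and $pc\land\ell$. Since $\beta$ lists all nontrivial pairs of $\sim$, we have ${\sim}\subseteq{\sim'}\subseteq{\sim''}$. By Lemma~\ref{lm:dead}, a dead constant of $pc$ stays dead and is $\sim''$-equivalent only to itself.

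Take $a\eq f(\vec u)$ in $\delta$ and $b\eq f(\vec v)$ in $pc\land\ell$ with $\vec u\sim'\vec v$, so that $a\sim''b$. If $a$ is dead, then $a=b$. Otherwise all of $\vec u$ is dead, so $\vec u=\vec v$, the second literal is not $\ell$, and $a\sim b$. Thus $\sim'$ is a congruence for $pc\land\ell$, and ${\sim'}={\sim''}$.

A disequality in $\delta$ has a dead side, so $\sim''$ does not violate it. Lemma~\ref{lm:cc} now gives the first claim. The graphs of $pc\land\ell$ and $\beta\land\ell$ differ only in the edges of $\delta$, and these are dropped again because dead nodes stay dead. This gives the second claim.
\end{proof}

\end{document}
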